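# A first-moment proof that subtree entropy and subtree density are local

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambie, Wagner and Wang proved that the subtree entropy converges along every Benjamini–Schramm convergent sequence of trees, and that the subtree density converges if the limit has no long bare paths. We give a short, self-contained proof of both theorems that uses only finite trees. The main step is a first-moment bound on the large components of the complement of a random subtree. The proof also gives explicit error terms.

## 1. Introduction

For a finite tree $T$, let $N(T)$ be the number of its nonempty subtrees, which we identify with their vertex sets. Let $S$ be a uniformly random subtree. The *subtree density* is
$$D(T)=\frac{\mathbb E|S|}{|T|}=\frac1{|T|}\sum_{v\in T}\mathbb P(v\in S).$$

A sequence $(T_j)$ has *Benjamini–Schramm limit* $\sigma$ [2] if, for every $r$, the law of the rooted $r$-ball around a uniform vertex of $T_j$ converges pointwise to a probability measure $\sigma(\cdot,r)$. No bound on the degrees is assumed. Let $P^*_{2r+1}$ be the path on $2r+1$ vertices, rooted at its middle vertex.

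We prove both main theorems of Cambie, Wagner and Wang at full strength.

**Theorem** ([3, Theorems 1 and 2]). *Let $(T_j)$ be finite trees with $|T_j|\to\infty$ and Benjamini–Schramm limit $\sigma$.*

1. *The ratio $\log N(T_j)/|T_j|$ converges to a constant depending only on $\sigma$.*
2. *If $\sigma(P^*_{2r+1},r)\to0$ as $r\to\infty$, then $D(T_j)$ converges to a constant depending only on $\sigma$.*

Examples in [3] show that the extra hypothesis in part 2 cannot be dropped.

### The previous proof

The only earlier proof I know is that of [3]. It uses eleven lemmas and three outside results about the *subtree core*, a vertex lying in the largest number of subtrees. These results are a monotonicity theorem and an extremal ratio bound of Székely and Wang [6, 7], and a bound of Ralaivaosaona and Wagner [5] on the probability of missing the core.

Most of the work is in part 2. There, $S$ is conditioned to contain the core, and the probability of containing a vertex is written as a product along the path to the core. The factors are extended to infinite trees and shown to be continuous. A decomposition into good and bad subtrees then shows that the product converges uniformly on most vertices.

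### What is new

We look instead at the components of $T-S$, which we call *holes*. A prescribed hole with $\ell$ leaves occurs with probability at most $2^{-\ell}$, and only $O(r\ell)$ of its vertices have an $r$-ball other than $P^*_{2r+1}$. Linearity of expectation then shows that, under the hypothesis of part 2, large holes cover few vertices. This is inequality (4) below. Small holes are visible locally.

This one estimate replaces the conditioning on the core, the infinite products and the good/bad decomposition. Neither part of our proof needs the subtree core, infinite trees, a continuity argument or any result of [3, 5, 6, 7]. We also obtain explicit inequalities for individual trees (Section 3), and a bound on the limit points of $D(T_j)$ for arbitrary $\sigma$ (Section 5).

Some ingredients are old, and we prove them where they are used. Identity (3), and its use in estimating $\log N(T)$, are due to Wagner [8, 9]; the identity is also used in [3]. The three observations in Section 2 are standard, and versions of them appear in [3]. Truncating at small pendant subtrees is a familiar device in the theory of fringe trees [1, 4].

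## 2. Branches

Throughout Sections 2 and 3, fix integers $k\ge3$ and $r\ge1$, and a tree $T$ with $n>2k$ vertices. Call a vertex *bare* if its $r$-ball is $P^*_{2r+1}$. Let $\beta_r(T)$ be the proportion of bare vertices.

Deleting an edge $uw$ splits $T$ into two *branches*. The branch containing $w$ has *root* $w$ and *base* $u$. Thus there are $2(n-1)$ branches, and they are the connected vertex sets with exactly one outgoing edge. For a branch $B$, let

- $\ell(B)$ be the number of leaves of $T$ in $B$;
- $z(B)$ be the number of subtrees of $B$ containing its root;
- $\mathcal R(B)$ be the family consisting of these $z(B)$ subtrees and the empty set.

We use three observations about a branch $B$ with base $u$.

**(A)** *We have $z(B)\ge|B|$ and $1+z(B)\ge2^{\ell(B)}$.*

For the first bound, take the path from the root to each vertex of $B$. For the second, take the union of the paths from the root to each set of leaves of $T$ in $B$.

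**(B)** *Conditionally on $u\in S$, the set $S\cap B$ is uniform on $\mathcal R(B)$.*

Indeed, the subtrees containing $u$ are exactly the unions of a subtree of $T-B$ containing $u$ with a member of $\mathcal R(B)$.

**(C)** *At most $4r\ell(B)$ vertices of $B$ are not bare.*

The tree $B\cup\{u\}$ has $\ell(B)+1$ leaves, hence at most $\ell(B)-1$ vertices of degree at least 3. It is therefore a union of at most $2\ell(B)-1$ paths whose inner vertices have degree 2 in $T$. On each such path, all vertices except possibly the first $r$ and the last $r$ are bare.

### Two local functions

Call a branch *small* if it has at most $k$ vertices, and *large* otherwise.

Root $T$ at a centroid $c$, that is, a vertex such that every component of $T-c$ has at most $n/2$ vertices. (Any vertex minimizing the sum of distances to the other vertices will do.) Let $B_v$ consist of $v$ and its descendants. Every branch containing $c$ has at least $n/2>k$ vertices. So the small branches are exactly the sets $B_v$ of size at most $k$, and any two of them are nested or disjoint.

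For a vertex $v$, define two numbers in $[0,1]$.

- If $v$ is the root of a small branch $B$, put $f_k(v)=\log(1+1/z(B))$. Otherwise put $f_k(v)=0$.
- If $v$ lies in a small branch, let $B$ be the largest such branch, and let $q_k(v)$ be the proportion of members of $\mathcal R(B)$ that contain $v$. Otherwise put $q_k(v)=1$.

**Both numbers depend only on the $k$-ball around $v$.** Indeed, a connected set of at most $k$ vertices containing $v$ has all its incident edges in this ball. So the ball determines the small branches containing $v$, together with their roots.

Write $\bar f_k(T)$ and $\bar q_k(T)$ for the averages of $f_k$ and $q_k$ over the vertices of $T$.

## 3. Two inequalities for finite trees

**Proposition.** *For $k\ge3$, $r\ge1$ and every tree $T$ with $n>2k$ vertices,*
$$0\le\frac{\log N(T)}n-\bar f_k(T)\le\frac1k+\frac{\log n}n,\tag{1}$$
$$-\frac{2^k}n\le\bar q_k(T)-D(T)\le\beta_r(T)+\frac{8r\log_2k}k+\frac{2^k}n.\tag{2}$$

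**Proof of (1).** Let $z_v$ count the subtrees of $B_v$ containing $v$. Then $z_v=\prod_w(1+z_w)$, where $w$ runs over the children of $v$. Multiplying these equations over all $v$ and dividing by $\prod_{v\ne c}z_v$ gives
$$z_c=\prod_{v\ne c}\Bigl(1+\frac1{z_v}\Bigr).\tag{3}$$
Take logarithms. The terms with $B_v$ small sum to $n\bar f_k(T)$, and by (A) every other term lies in $[0,1/k]$.

Classifying subtrees by their vertex nearest to $c$ gives $N(T)=\sum_vz_v$. The recursion shows that $z_v\le z_c$, so $z_c\le N(T)\le nz_c$. This proves (1). ∎

**Proof of (2).** A hole, that is, a component of $T-S$, is joined to $S$ by exactly one edge. So the holes are exactly the branches that are disjoint from $S$ and have their base in $S$. By (B), a given branch $B$ is a hole with probability at most $1/(1+z(B))$.

Let $W$ be the union of the large holes. It contains at most $n\beta_r(T)$ bare vertices. Counting its other vertices by (C), we get
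$$\mathbb E|W|\le n\beta_r(T)+\sum_{B\text{ large}}\frac{4r\,\ell(B)}{1+z(B)}\le n\beta_r(T)+2n\cdot\frac{4r\log_2k}k.\tag{4}$$
For the last step, put $x=1+z(B)$. By (A), $x>k$ and $\ell(B)\le\log_2x$, and the function $(\log_2x)/x$ decreases for $x\ge3$.

It remains to show that every vertex $v$ satisfies
$$-\frac{2^k}n\le q_k(v)-\mathbb P(v\in S)\le\mathbb P(v\in W)+\frac{2^k}n,\tag{5}$$
since averaging (5) over $v$ and applying (4) gives (2).

If $v$ lies in no small branch, the middle expression in (5) equals $\mathbb P(v\notin S)=\mathbb P(v\in W)$.

Otherwise, let $B$ be the largest small branch containing $v$, and let $u$ be its base. By (B), $q_k(v)=\mathbb P(v\in S\mid u\in S)$. Hence
$$q_k(v)-\mathbb P(v\in S)=q_k(v)\,\mathbb P(u\notin S)-\mathbb P(v\in S,\ u\notin S).$$
If $u\notin S$, then, because $S$ is connected, one of the following holds.

- $S\subseteq B$. This has probability at most $2^k/N(T)\le2^k/n$.
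- $S\cap B=\emptyset$. Then $B\cup\{u\}$ lies in a hole, which is large by the maximality of $B$. So $v\in W$.

Thus $\mathbb P(u\notin S)\le\mathbb P(v\in W)+2^k/n$ and $\mathbb P(v\in S,\ u\notin S)\le2^k/n$. This proves (5). ∎

## 4. Proof of the Theorem

Fix $k\ge3$. The laws of the $k$-balls in $T_j$ converge pointwise to a probability measure on a countable set. Expectations of bounded functions of the $k$-ball therefore converge, as one sees by restricting to a finite set of balls of limiting mass close to 1. Thus
$$\bar f_k(T_j)\to h_k,\qquad\bar q_k(T_j)\to d_k\qquad(j\to\infty),$$
where $h_k$ and $d_k$ depend only on $k$ and $\sigma$. Also $\beta_r(T_j)\to\sigma(P^*_{2r+1},r)$ by definition.

Let $x$ be any limit point of the bounded sequence $\log N(T_j)/|T_j|$. By (1), $|x-h_k|\le1/k$ for every $k\ge3$. Hence $x=\lim_kh_k$. So the limit point is unique and depends only on $\sigma$, which proves part 1.

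Let $y$ be any limit point of the bounded sequence $D(T_j)$. By (2), for all $k\ge3$ and $r\ge1$,
$$0\le d_k-y\le\sigma(P^*_{2r+1},r)+\frac{8r\log_2k}k.\tag{6}$$
Take $r=\lfloor\sqrt k\rfloor$ and let $k\to\infty$. Under the hypothesis of part 2, the right side tends to 0. Hence $y=\lim_kd_k$, which proves part 2. ∎

## 5. A by-product: the limits as series

This section is not needed for the Theorem.

For a finite rooted tree $t$, let $z(t)$ be the number of subtrees containing the root, and let $m(t)$ be their mean order. Let $\pi(t)$ be the limiting proportion of vertices of $T_j$ that are the root of a branch isomorphic to $t$. This property of a vertex is determined by its $|t|$-ball, so $\pi(t)$ exists and depends only on $\sigma$. Summing over isomorphism classes, put
$$h=\sum_t\pi(t)\log\Bigl(1+\frac1{z(t)}\Bigr),\qquad d=1-\sum_t\pi(t)\,\frac{m(t)}{1+z(t)}.$$
Let $\beta$ be the limit of the nonincreasing sequence $\sigma(P^*_{2r+1},r)$.

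**Corollary.** *Let $(T_j)$ be finite trees with $|T_j|\to\infty$ and any Benjamini–Schramm limit $\sigma$. Then $\log N(T_j)/|T_j|\to h$, and every limit point of $D(T_j)$ lies in $[d-\beta,d]$.*

**Proof.** By the definition of $f_k$, the number $h_k$ is the series for $h$ restricted to $|t|\le k$. So $h_k\to h$.

In the setting of Section 2, let $a(B)$ be the mean number of vertices of a small branch $B$ missed by a uniform member of $\mathcal R(B)$. Then
$$a(B)=|B|-m(B)+\frac{m(B)}{1+z(B)}.$$
A uniform subtree of $B_v$ containing $v$ meets each child branch $B_w$ in a uniform member of $\mathcal R(B_w)$. So $|B_v|-m(B_v)=\sum_wa(B_w)$, summed over the children $w$ of $v$. Iterating gives
$$\sum_{v\in T}\bigl(1-q_k(v)\bigr)=\sum_{B\text{ maximal small}}a(B)=\sum_{B\text{ small}}\frac{m(B)}{1+z(B)}.$$
Hence $d_k$ is the expression for $d$ with the sum restricted to $|t|\le k$, and $d_k\to d$. Now let $k\to\infty$ and then $r\to\infty$ in (6). ∎

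For combs, $\pi$ equals $1/2$ on the one-vertex tree and vanishes elsewhere, so $h=\frac12\log2$ and $d=\frac34$. For balls in the 3-regular tree, $\pi$ equals $2^{-i-1}$ on the complete binary tree of height $i$, so
$$d=1-\tfrac14-\tfrac1{10}-\tfrac{21}{1040}-\cdots\approx0.628968.$$
These values agree with those computed in [3].
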